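# Thermodynamics of Velocity Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maxwell's demon watched the speed of molecules, whereas Szilárd's demon watched their position. The second law for feedback processes, $W\ge\Delta F-kT\,I$, makes no distinction between them. We show that the two cases differ for an inertial Brownian particle driven by a potential, even if the potential is arbitrary and time is unlimited. We derive a family of inequalities that strengthens the second law. It gives the exact minimal work for a class of velocity measurements, in any dimension and at any friction. The correction is a relative entropy between the rearranged velocity distribution and a Maxwellian. This determines the maximal work of a demon that tells fast from slow. It also shows that a one-dimensional velocity measurement with narrow bins wastes $(kT/2)\ln(\pi e/6)$. For general measurements, we obtain a necessary and sufficient condition for the usual bound to be attainable.

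**Keywords:** Feedback processes · Maxwell demon · Mutual information · Non-equilibrium free energy · Rearrangements · Underdamped Langevin dynamics

## 1. Introduction

The demon that Maxwell imagined in 1867 separates fast molecules from slow ones (Leff and Rex, 1990). Szilárd (1929) replaced it by a demon that locates a single molecule in one half of a box, and most of the later theory grew from this second example. Its central result is the second law for feedback processes (Sagawa and Ueda, 2008). Suppose that we measure a quantity $M$ on an equilibrium system with micro-state $X$, and adapt an isothermal protocol to the outcome. The average work then obeys

$$W_{\rm fb}\ge \Delta F-kT\,I(X;M), \tag{1}$$

where $I(X;M)$ is the mutual information in nats.

The bound is reached by reversible feedback protocols (Abreu and Seifert, 2011; Horowitz and Parrondo, 2011). The general recipe is to switch suddenly to the Hamiltonian $-kT\ln\rho_m$, where $\rho_m$ is the state given the outcome $m$, and then to drive the system slowly (Esposito and Van den Broeck, 2011). After a position measurement, only the potential has to change. After a velocity measurement, the recipe asks for a new kinetic energy. In his review of the field, Parrondo (2023) points out that such a Hamiltonian may be unrealizable, and that this casts doubt on the usefulness of the bound for general non-equilibrium states.

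The failure of one recipe does not rule out others. Potentials can exchange positions and velocities, and they can act while the particle relaxes. This leaves two questions. First, how much work can a demon obtain from a velocity measurement if it controls only the potential? Second, for which measurements can it reach (1)?

Several refinements of (1) are related to these questions. The unavailable information of Ashida et al. (2014) and Almanza-Marrero (2026) tightens the bound, but it depends on the protocol. Kolchinsky and Wolpert (2021) obtain protocol-independent corrections from a projection that commutes with all the allowed dynamics, and they construct it for symmetry, modularity and coarse-graining constraints. The closest result to ours is due to Wilming et al. (2016). They bound the work under restricted Hamiltonians by a relative-entropy penalty, in a model where each contact with the bath thermalizes the system completely. For Langevin dynamics, one must also control what driving can gain *during* the relaxation. The optimal control of inertial particles has been studied mainly at finite time (Gomez-Marin et al., 2008; Sanders et al., 2026) or with bounded stiffness (Odajima et al., 2026). We impose neither restriction.

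Our answer to the first question, for a free particle and a class of velocity measurements, is the equality

$$\inf W_{\rm fb}=\Delta F-kT\,I(X;M)+kT\sum_m P_m\,D(g_m^*\,\|\,\mu_{\vartheta_m}). \tag{2}$$

Here $P_m$ is the probability of the outcome, $D$ is the relative entropy, and $g_m^*$ is the posterior velocity distribution rearranged in decreasing order around the origin. The temperature of the Maxwellian $\mu_{\vartheta_m}$ is the kinetic temperature of $g_m^*$ or that of the bath, whichever is lower. The class consists of the measurements for which every $\ln g_m^*$ is concave in the kinetic energy.

The article is organized as follows. Section 2 defines the model. In section 3 we derive a lower bound on the work that holds for every protocol, and in section 4 we construct protocols that give an upper bound. The two bounds meet in section 5, where we prove (2). Section 6 answers the second question. In section 7 we apply the results to three demons, including Maxwell's, and section 8 contains our conclusions.

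## 2. Work and rearrangements

Consider a particle in a periodic box of $d$ dimensions that obeys the Langevin equation

$$dx=p\,dt,\qquad dp=-\nabla_xV(x,t)\,dt-\gamma p\,dt+\sqrt{2\gamma}\,dB_t . \tag{3}$$

From now on, the mass, $kT$ and the side of the box are equal to one. The friction $\gamma>0$ is arbitrary. We write

$$\nu=d/2,\qquad E=|p|^2/2,\qquad H_t=E+V(x,t),\qquad \mu_\theta(p)=(2\pi\theta)^{-\nu}e^{-E/\theta},$$

and $\mu=\mu_1$.

A *protocol* is a potential $V(x,t)$, smooth except for finitely many jumps in time, that starts at $V_0$ and stays at $V_{\rm fin}$ after some finite time. There is no bound on its amplitude, curvature or duration. The work along a trajectory is $\int\partial_tV\,dt$, jumps included. It is bounded for each protocol, and we denote its average by $W$.

Initial states $\rho(x,p)$ are bounded densities with finite energy, so their Shannon entropy $S[\rho]$ is finite. We define the *mechanical entropy* $S_{\rm mech}$ and the *loss* $\Sigma$ by

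$$\inf W=F_{\rm fin}-\langle H_0\rangle_\rho+S_{\rm mech}[\rho],\qquad \Sigma[\rho]=S_{\rm mech}[\rho]-S[\rho]. \tag{4}$$

The infimum is over all protocols, and $F_{\rm fin}$ is the equilibrium free energy for $V_{\rm fin}$. Thus $\Sigma$ is the least possible entropy production, including the final relaxation. The second law for non-equilibrium states says that $\Sigma\ge0$.

In a feedback process, the particle starts in equilibrium, a single measurement gives a discrete outcome $m$, and the protocol depends on $m$. The posterior states $\rho_m$ have, on average, the equilibrium energy, and their average entropy is lower than the equilibrium one by $I(X;M)$. Therefore

$$\inf W_{\rm fb}=\Delta F-I(X;M)+\sum_mP_m\Sigma[\rho_m], \tag{5}$$

and both of our questions are questions about $\Sigma$.

Two non-negative functions are *rearrangements* of each other if, for every $q>0$, the sets where they exceed $q$ have equal volume. They then have the same mass and the same Shannon entropy. We identify a function $g(p)$ with the phase-space function that is constant in position. Its radially decreasing rearrangement in momentum space is $g^*$ (Lieb and Loss, 2001).

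## 3. Shannon and mechanical entropies

Fix a protocol, and let $\mathcal W_t(x,p)$ be the mean work still to be done when the particle is at $(x,p)$ at time $t$. For a constant $c$, define

$$\xi_t=H_t+\mathcal W_t+c. \tag{6}$$

This function is continuous across the jumps of the potential. The difference $\xi_t-E$ is bounded and has bounded derivatives in $x$ and $p$, because the noise in (3) is additive and the drift has bounded derivatives. The backward Kolmogorov equation gives

$$\partial_t\xi+p\cdot\nabla_x\xi-\nabla_xV\cdot\nabla\xi=-\gamma\left(\nabla^2\xi-p\cdot\nabla\xi+|p|^2-d\right), \tag{7}$$

where $\nabla$ without a subscript acts on $p$. The ordinary second law follows from the fact that $\int e^{-\xi_t}dx\,dp$ never decreases, an averaged form of the Jarzynski (1997) equality. We will replace the exponential by a function that evolves in time.

We call $R(E)\ge0$, defined for $E\ge0$, a *profile* if it is non-increasing and log-concave, and if

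$$\int R\,dp=1,\qquad \theta\equiv\frac1d\int|p|^2R\,dp\ge1 .$$

Let $w=-R'$ and $K(E)=\int_E^\infty R$. An integration by parts shows that $\int K\,dp=\theta$.

Assume for the moment that $R$ is positive and smooth, and decays rapidly with all its derivatives. Let it relax like the velocity distribution of a free particle:

$$\partial_tR=\gamma\nabla\cdot(\nabla R+pR)=2\gamma\left[\nu(R-w)-E(w+w')\right]. \tag{8}$$

The solution $R_t$ is obtained by a dilation and a Gaussian convolution in $p$. It therefore remains non-increasing, rapidly decaying, and smooth in $E$ (Whitney, 1943). It tends with its derivatives to $(2\pi)^{-\nu}e^{-E}$, and its temperature is $\theta_t=1+(\theta-1)e^{-2\gamma t}$. Since $\xi$ can be negative, we extend $R_t$, and with it $w_t$ and $K_t$, by

$$R_t(b)=R_t(0)+w_t(0)\,(e^{-b}-1),\qquad b<0. \tag{9}$$

We now differentiate $\int K_t(\xi_t)\,dx\,dp$ using (7). The Hamiltonian terms drop out by Liouville's theorem, and the potential drops out with them. Integrating the rest by parts,

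$$\frac{d}{dt}\int K_t(\xi_t)\,dx\,dp=\gamma\int J[\xi_t(x,\cdot)]\,dx,$$

$$J[\xi]=\int\left[\gamma^{-1}\partial_tK+w|\nabla\xi|^2-2\nu K+(|p|^2-2\nu)R\right]dp, \tag{10}$$

where $\partial_tK$, $K$, $R$ and $w$ are evaluated at $\xi(p)$. For $\xi=E$, the last three terms integrate to $2\nu-2\nu\theta_t+2\nu(\theta_t-1)=0$. The main step of our argument is to show that this choice is the minimizer:

$$J[\xi]\ge J[E]=\gamma^{-1}\dot\theta_t. \tag{11}$$

**A property of the profile.** We first prove that, at all times and for all $b\ge0$,

$$n(b)\equiv\int_0^b(w+w')\,s^{\nu+1}ds\ge0. \tag{12}$$

Let $u=R-K$, so that $u'=R-w$ and $u''=-(w+w')$. Two integrations by parts give

$$n(b)=-b^{\nu+1}u'(b)+(\nu+1)b^\nu u(b)-\nu(\nu+1)\int_0^bu\,s^{\nu-1}ds. \tag{13}$$

For $b=\infty$, the last integral is a positive multiple of $1-\theta_t\le0$.

At $t=0$, log-concavity means that $w/R$ is non-decreasing. Hence $u'=R(1-w/R)$ is positive and non-increasing on an initial interval, possibly empty, and non-positive afterwards. On that interval $w+w'\ge0$, so (12) holds. Beyond it, $u$ decreases to zero and is non-negative. The integral in (13) is then at most its value at infinity, and all three terms of (13) are non-negative.

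For later times, put $z=w+w'$. Differentiating (8), we find

$$\partial_tw=2\gamma[Ez'+(\nu+1)z],\qquad \partial_tz=2\gamma[E(z''+z')+(\nu+2)z'+(\nu+1)z],$$

and consequently

$$\partial_tn=2\gamma\left[b\,n''+(b-\nu-1)\,n'-n\right].$$

We know that $n\ge0$ at $t=0$, at $b=0$ and at $b=\infty$. If $n$ were negative somewhere in a bounded time interval, it would have a negative minimum, with $n'=0$, $n''\ge0$ and $\partial_tn\le0$. This contradicts the last equation and proves (12). Letting $b\to0$ in (12), we also get $z(0)\ge0$, and so $\partial_tw(0)\ge0$.

Next we split $w$ into two parts. For $b>0$, let

$$a_0(b)=w-\frac{n}{b^{\nu+1}}=\frac1{b^{\nu+1}}\int_0^bw\,s^\nu(\nu+1-s)\,ds,\qquad a=\max(a_0,0),$$

and let $a=w$ for $b\le0$. The function $a$ is locally Lipschitz, and $0\le a\le w$ by (12). For almost every $b>0$,

$$w+a'=\frac{\nu+1}{b}(w-a)+\kappa(b),\qquad\kappa\ge0. \tag{14}$$

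Indeed, direct differentiation gives $\kappa=0$ where $a=a_0$. The case $a_0<0$ requires $b>\nu+1$, and there $\kappa=w\,[1-(\nu+1)/b]$.

**Level sets.** Let $r(b)=\sqrt{2\max(b,0)}$. Expanding $a|\nabla\xi-p|^2+(w-a)(|\nabla\xi|-r)^2\ge0$, with $a$, $w$ and $r$ evaluated at $\xi$, gives

$$w|\nabla\xi|^2\ge a\,(2p\cdot\nabla\xi-|p|^2)+(w-a)(2r|\nabla\xi|-r^2). \tag{15}$$

We insert this in (10) and decompose the integral over level sets, as in the symmetrization method of Talenti (1976). Let $\Omega_b=\{p:\xi(p)<b\}$ have volume $|\Omega_b|$ and surface area $A_b$. We integrate the term $2a\,p\cdot\nabla\xi$ by parts and apply the coarea formula to the term with $|\nabla\xi|$. Every other function of $\xi$ is written as $\phi(\xi)=-\int_\xi^\infty\phi'(b)\,db$. The result is $J[\xi]\ge\int j(b)\,db$, where

$$\begin{aligned}j={}&(w+a')\int_{\Omega_b}|p|^2dp+2r(w-a)A_b\\&+\left\{\gamma^{-1}\partial_tR-2\nu(R+w)+4\nu a+[r^2(w-a)]'\right\}|\Omega_b|.\end{aligned}$$

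For $b<0$ we have $a=w$ and $w+w'=0$. Equations (8) and (9) then give

$$j=\gamma^{-1}\,\partial_tw(0)\,(e^{-b}-1)\,|\Omega_b|\ge0.$$

For $b>0$, Eq. (8) gives

$$j=(w+a')\int_{\Omega_b}(|p|^2-r^2)\,dp+2(w-a)\left[rA_b-(d-1)|\Omega_b|\right].$$

Let $\ell$ be the radius of the ball with volume $|\Omega_b|$. Among sets of this volume, the centered ball has the least area and the least second moment:

$$A_b\ge\frac d\ell|\Omega_b|,\qquad\int_{\Omega_b}|p|^2dp\ge\frac d{d+2}\,\ell^2|\Omega_b|.$$

Moreover, among all sets, the integral of $|p|^2-r^2$ is least on the ball of radius $r$. Using (14) and $(\nu+1)/b=(d+2)/r^2$, we obtain

$$j\ge2\nu(w-a)|\Omega_b|\left[\frac{\ell^2}{r^2}+\frac{2r}\ell-3\right]+\kappa\int_{|p|<r}(|p|^2-r^2)\,dp. \tag{16}$$

The first term is absent if $\Omega_b$ is empty. Otherwise it is non-negative, by the inequality between arithmetic and geometric means. The second term does not depend on $\xi$. For $\xi=E$, every inequality above is an equality, $\ell=r$, and $\Omega_b$ is empty for $b<0$. This proves (11).

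**The bound on the work.** By (10) and (11), $\int K_t(\xi_t)\,dx\,dp-\theta_t$ never decreases. Once the protocol has ended, $\xi_t=H_{\rm fin}+c$. Letting $t\to\infty$,

$$\int K(\xi_0)\,dx\,dp\le(2\pi)^{-\nu}e^{-c-F_{\rm fin}}+\theta-1. \tag{17}$$

This remains true if, for $b<0$, we replace $K(b)$ by the smaller value $K(0)+|b|R(0)$.

In that form, (17) holds for every profile, with $R(0)$ understood as the limit from the right. To see this, extend $R$ as a constant to negative energies and convolve it with a narrow Gaussian, which preserves monotonicity and log-concavity. Then restore its mass and temperature by rescaling, and apply Fatou's lemma as the width tends to zero.

Now choose $\lambda$ such that $\rho\le\lambda R(0)$. For every real $\xi$,

$$\xi\rho+\lambda K(\xi)\ge G(\rho)\equiv\int_0^\infty\min\{\rho,\lambda R(b)\}\,db.$$

For $\xi\ge0$ this follows by splitting the integral at $b=\xi$. For $\xi<0$, the left side is at least $\lambda K(0)$. We set $\xi=\xi_0$, whose average is $\langle H_0\rangle+W+c$, and integrate over phase space. Using (17) with $c=\ln\lambda-F_{\rm fin}-\nu\ln2\pi$, we arrive at

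$$\boxed{\,S_{\rm mech}[\rho]\ge\int G(\rho)\,dx\,dp+\nu\ln2\pi-\ln\lambda-1-\lambda(\theta-1)\,} \tag{18}$$

*for every state $\rho$, every profile $R$, and every $\lambda$ with $\rho\le\lambda R(0)$.*

This is a family of second laws, one for each profile. For the Maxwellian profile, $G(\rho)=\rho\,[1+\ln(\lambda R(0)/\rho)]$, and the right side of (18) is the Shannon entropy. Together with (5), this case is the usual bound (1).

Other profiles give new bounds. The profile that is constant for $E\le\nu+1$ and zero beyond has $\theta=1$ and $G(\rho)=(\nu+1)\rho$. Taking $\lambda R(0)=\sup\rho$, we find

$$S_{\rm mech}[\rho]\ge-\ln\sup\rho+c_d,\qquad c_d=\ln\Gamma(\nu+1)+\nu\ln\frac e{\nu+1}. \tag{19}$$

The constant $c_d$ is the relative entropy of this flat profile with respect to $\mu$, so it is positive. Any state that is uniform on a region of phase space, such as a microcanonical shell, therefore loses at least $c_d$.

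## 4. Rearranging with potentials

We now look for good protocols. The idea is to rearrange phase space inside the cells of a fine lattice. The particle crosses a small cell in a short time, so friction has no time to act.

**A single cell without friction.** Consider the unit periodic cell, with position $y$ and $\gamma=0$. Kazandjian et al. (2025) proved that potentials can steer a density arbitrarily close, in $L^1$, to any of its rearrangements. We also need the energy to converge, since rare errors could carry a large energy. We therefore give a direct construction. It borrows two ideas from their work: reversing the free flight by a non-Hamiltonian map, and reducing the problem to permutations of cubes.

Call a map of phase space *attainable* if, for every density of finite energy, it is a mean-square limit of flow maps of protocols. For a map defined on a subset, we use only densities supported there. Two rules produce new attainable maps:

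- A limit almost everywhere of attainable maps is attainable if their final momenta are bounded by a common multiple of $1+|p|$. This follows from dominated convergence.
- Attainable maps that preserve volume and finite energy can be composed. One first approximates the later map by a flow map, which is Lipschitz, and then approximates the earlier one accurately enough.

Free flights of positive duration are attainable. So are the kicks $p\to p+\nabla\phi(y)$ with $\phi$ periodic and Lipschitz, which are limits of short, strong pulses of smooth potentials. From these we build four operations.

*(i) Lenses.* Take a lattice of spacing $h$, with $1/h$ an integer. Write $y=y_0+\zeta$, where $y_0$ is the nearest lattice point. Let $s\ne0,1$, and suppose that the occupied region is $|\zeta|_\infty\le\varrho$, with $\varrho\le h/2$ and $\varrho/|s|<h/2$. Then

$$L_s:(y_0+\zeta,\,p)\mapsto(y_0+\zeta/s,\,sp)$$

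is attainable, by a periodic version of delta-kick cooling (Ammann and Christensen, 1997).

To realize it, kick by $-\omega\zeta$ and fly for a time $t=(1-1/s)/\omega$, with the sign of $\omega$ chosen so that $t>0$. Then kick by $\omega\nabla\phi$, where $\phi$ is smooth, has the period of the lattice, and equals $s|\zeta|^2/2$ on a neighborhood of $|\zeta|_\infty\le\varrho/|s|$. The result is

$$y'=y_0+\zeta/s+tp,\qquad p'=p+\omega\left[\nabla\phi(y')-\nabla\phi(y_0+\zeta/s)\right].$$

As $|\omega|\to\infty$ this tends to $L_s$, and $|p'|/|p|$ stays bounded.

*(ii) Backward flights and arbitrary kicks.* Take $L_s$ with $s<-1$, and let $h\to0$ and $s\to-1$. The limit is the reversal $p\to-p$. A flight between two reversals is a flight of negative duration.

For $s>1$, the map $L_s$ opens empty corridors between the cells. Given a continuous field $v(y)$, we can then kick each cell by $v(y_0)$, using a linear potential that is cut off in the corridors. Letting $h\to0$ and $s\to1$ gives $p\to p+v(y)$. A further limit extends this to bounded measurable $v$.

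*(iii) Kicks that depend on momentum.* Let $Q$ be a cube in momentum space, $N$ a large number and $j\in\mathbb Z^d$. Let $\chi$ be the indicator of $Q+N\mathbb Z^d$. With $h=1$ and $1<s'<s$, apply in order:

1. the lens $L_s$;
2. a flight of duration $1/(sN)$;
3. the kick $sNj\,\chi(Ny)$;
4. a flight of duration $-1/(sN)$;
5. the lens $L_{1/s'}$.

A particle that starts at $(y,p)$, with $|y|_\infty\le1/2$, receives the kick $sNj\,\chi(p+Ny/s)$. After step 4 it is at $y/s$ or at $y/s-j$, which are the same point of the periodic cell. The last lens is therefore allowed. Letting $s'\to s$ and then $s\to\infty$, we obtain

$$C_j:(y,p)\mapsto(y,\,p+Nj\chi(p)).$$

*(iv) Permutations.* Apply $C_j$, a flight of duration $h/N$, then $C_{-j}$, and a flight of duration $-h/N$. The net effect is $y\to y+hj\chi(p)$. As $N\to\infty$, only the particles with $p\in Q$ are shifted.

Divide phase space into cubes of side $h$. We can now shift any row of cubes with a common momentum. By (ii), we can also shift any column with a common position. A row and a column share exactly one cube, so the commutator of the two shifts is a 3-cycle. It involves the shared cube, any chosen second cube of the row, and any chosen second cube of the column. These 3-cycles generate all the even permutations of a finite rectangular array.

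Now let $g$ and $\hat g$ be rearrangements of each other, both with finite energy. Let $\delta_N$ be their total mass outside $|p|_\infty\le N$, so that $N^2\delta_N\to0$. Decreasing rearrangement is a contraction in $L^1$ (Lieb and Loss, 2001). Hence the restrictions of $g$ and $\hat g$ to $|p|_\infty\le N$ have decreasing rearrangements that differ by at most $\delta_N$.

Match the cubes of this region in order of average density. As $h\to0$, this permutation brings $g$ within $\delta_N+o(1)$ of $\hat g$ in the region. One more transposition, whose effect is also $o(1)$, fixes the parity if necessary. The error weighted by $1+E$ is at most $(1+\nu N^2)(\delta_N+o(1))$ plus the weighted tails, and can be made as small as we like. Thus *a frictionless protocol starting from $g$ can bring the average of $E+U(y)$ arbitrarily close to its value in $\hat g$*, for any smooth $U$.

**Restoring the friction.** Suppose that, for almost every $x$, the function $\rho(x,\cdot)$ has a rearrangement $\hat g_x(y,p)$ with finite energy. Let $f_x(y)=\int\hat g_x\,dp$, and assume that

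$$\sigma(x)=-\int\hat g_x\ln\left[f_x(y)\,\mu(p)\right]dy\,dp$$

is integrable. We will show that

$$S_{\rm mech}[\rho]\le\int\sigma(x)\,dx. \tag{20}$$

Consider a frictionless cell protocol $\pi$ that goes from the zero potential to a potential $U$ and does work $\mathcal W_\pi(y,p)$. Define

$$\mathcal C_\pi(g)=\int g(p)\,(E+\mathcal W_\pi+\nu\ln2\pi-1)\,dy\,dp+\int e^{-U}dy .$$

Here $E+\mathcal W_\pi$ is the final value of $E+U$. The infimum of $\int(fU-f+e^{-U})\,dy$ over smooth $U$ is $-\int f\ln f\,dy$, as one sees by truncating and smoothing $U=-\ln f$. The construction above therefore gives $\inf_\pi\mathcal C_\pi(\rho(x,\cdot))\le\sigma(x)$.

Each $\mathcal C_\pi$ is continuous on the separable space $L^1((1+E)dp)$, so a countable set of protocols yields this infimum for every $g$. By monotone convergence, finitely many protocols $V_i(y,t)$, used on disjoint sets of positions $x$, bring $\int\mathcal C\,dx$ below $\int\sigma\,dx$ plus any given tolerance. We give them a common duration by delaying the shorter ones, which is harmless because a state uniform in $y$ is invariant under free flight.

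Let $\chi_i(x)$ be bounded smooth approximations to the indicators of these sets. By bounded convergence, the smoothing changes the cost as little as we wish. We switch off $V_0$ and apply to the real particle the potential

$$V^\epsilon(x,t)=\sum_i\chi_i(x)\,V_i(x/\epsilon,\,t/\epsilon),$$

with $1/\epsilon$ an integer. In the variables $y=x/\epsilon$ and $t/\epsilon$, the friction, the motion of $x$ and the forces due to $\nabla_x\chi_i$ are of order $\epsilon$. The noise is of order $\sqrt\epsilon$. As $\epsilon\to0$, the trajectories converge to the frictionless ones, and the initial law of $(x,y,p)$ converges weakly to $\rho(x,p)\,dx\,dy\,dp$. The work is continuous and bounded uniformly in $\epsilon$, so its average converges too. So does the integral $\int e^{-U^\epsilon}dx$, where $U^\epsilon$ is the potential at the end of this stage.

For fixed $\epsilon$, we then let the particle relax in $U^\epsilon$, and go to $V_{\rm fin}$ by many small steps, each followed by a long wait. By ergodicity (Mattingly and Stuart, 2002), the work in this last stage approaches the free-energy difference

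$$F_{\rm fin}+\nu\ln2\pi+\ln\int e^{-U^\epsilon}dx.$$

We add the contributions and use $\ln Z\le Z-1$. This bounds $W-F_{\rm fin}+\langle H_0\rangle$ by $\int\mathcal C\,dx$, up to an arbitrarily small error, and proves (20).

## 5. Second law for velocity measurements

If the particle is initially free and the demon measures its velocity, each posterior state is a function $g(p)$, uniform in space. Define

$$\theta^*=\frac1d\int|p|^2g^*\,dp,\qquad\vartheta=\min(\theta^*,1),$$

and set

$$R(E)=\vartheta^{\nu}g^*(\sqrt\vartheta\,p),\qquad\lambda=\vartheta^{-\nu}\ge1.$$

The function $R$ is normalized and has temperature $\theta=\theta^*/\vartheta\ge1$. Let $\hat g$ equal $\lambda R(E)$ on a set of positions of volume $1/\lambda$, and zero elsewhere. This is a rearrangement of $g$, so (20) gives

$$S_{\rm mech}[g]\le\nu\theta+\nu\ln(2\pi\vartheta)=-\int g^*\ln\mu_\vartheta\,dp. \tag{21}$$

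Suppose now that $\ln g^*$ is concave in $E$, with the value $-\infty$ allowed. Then $R$ is a profile and we can use it in (18). The integral of $G$ is the same for $g$ and $\hat g$, and $G(\lambda R(E))=\lambda(ER+K)$. Hence

$$\int G(g)\,dx\,dp=\int(ER+K)\,dp=(\nu+1)\,\theta.$$

Either $\lambda$ or $\theta$ equals one, so $\lambda(\theta-1)=\theta-1$. The right side of (18) is then $\nu\theta+\nu\ln(2\pi\vartheta)$, which coincides with (21). Subtracting $S[g]=S[g^*]$, we obtain

$$\boxed{\,\Sigma[g]=D(g^*\,\|\,\mu_\vartheta)\,} \tag{22}$$

*for every spatially uniform state such that $\ln g^*$ is concave in the kinetic energy.* Inserting this in (5) proves Eq. (2) and answers our first question. The loss does not depend on the friction.

For a cycle with $V_0=V_{\rm fin}=0$, the greatest work that can be extracted from such a state is

$$\sup W_{\rm extract}=\begin{cases}\langle E\rangle_g-\nu-\nu\ln\theta^*,&\theta^*\le1,\\[2pt]\langle E\rangle_g-\nu\theta^*,&\theta^*\ge1.\end{cases} \tag{23}$$

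In the first case, the demon rearranges the state, compresses it adiabatically until it has the temperature of the bath, lets it relax, and expands it isothermally. If $g$ is already radially decreasing, the fast stage is just the lens $L_s$ with $s=1/\sqrt{\theta^*}$, that is, two lattice pulses.

In the second case, the particle already fills the box and cannot be cooled by expansion. The work is then the energy that can be released by rearrangement alone (Gardner, 1963), and the bath adds nothing. In particular, a uniform Maxwellian hotter than the bath yields no work in any cycle, although its free energy exceeds the equilibrium value.

## 6. Reaching the information bound

We turn to the second question, now for arbitrary states and traps. The answer is the following.

*The loss $\Sigma[\rho]$ vanishes if and only if, for almost every $x$, the function $\rho(x,\cdot)$ has a rearrangement of the form $f_x(y)\,\mu(p)$. The bound (1) can be approached if and only if every posterior state has this property.*

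Sufficiency follows from (20). If $\hat g_x=f_x\mu$, then $\sigma(x)$ is the Shannon entropy of $\rho(x,\cdot)$, and so $S_{\rm mech}\le S$.

For necessity, take a protocol with entropy production at most $\varepsilon$. In (6), set $c=-F_{\rm fin}$, and define

$$q_t=e^{-\xi_t},\qquad\eta=\xi-E,\qquad Z_t=\int q_t\,dx\,dp,\qquad\mathcal D_t=\int q_t|\nabla\eta|^2dx\,dp.$$

The right side of (7) equals $-\gamma(\nabla^2\eta-p\cdot\nabla\eta)$. It follows that $\dot Z_t=\gamma\mathcal D_t$, with $Z_t=1$ after the protocol. The entropy production is

$$\int\rho\ln\frac{\rho}{q_0}\,dx\,dp=D(\rho\,\|\,q_0/Z_0)-\ln Z_0,$$

and both terms on the right are non-negative. Using Pinsker's inequality for the first, we get

$$\|\rho-q_0\|_1\le\sqrt{2\varepsilon}+\varepsilon,\qquad\gamma\int_0^\infty\mathcal D_t\,dt=1-Z_0\le\varepsilon. \tag{24}$$

There is therefore a time $t_*\le\sqrt\varepsilon$ with $\mathcal D_{t_*}\le\sqrt\varepsilon/\gamma$. Let $f^\varepsilon(x)=\int q_{t_*}dp$. We apply the Gaussian logarithmic Sobolev inequality (Gross, 1975) and Pinsker's inequality at each $x$, and then the Cauchy–Schwarz inequality. This gives

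$$\|q_{t_*}-f^\varepsilon\mu\|_1^2\le\mathcal D_{t_*}\le\sqrt\varepsilon/\gamma. \tag{25}$$

So $q_t$ goes from near $\rho$ to near a local Maxwellian in a short time. We next show that, in this time, it can only be rearranged locally.

Let $\varphi(x)$ be smooth, let $\Phi$ be smooth with compact support in $(0,\infty)$, and put $\psi(\xi)=\Phi(e^{-\xi})$. By (7),

$$\frac d{dt}\int\varphi\,\psi\,dx\,dp=\int\left[\psi\;p\cdot\nabla_x\varphi+\gamma\varphi\,(\psi''\nabla\xi+\psi'p)\cdot\nabla\eta\right]dx\,dp. \tag{26}$$

The functions $|\psi|$, $|\psi'|$ and $|\psi''|$ are bounded by a constant times $q$. Also, the identity $\int q\,p\cdot\nabla\xi\,dx\,dp=2\nu Z_t$, with $\nabla\xi=p+\nabla\eta$, implies $\int q|p|^2dx\,dp\le4\nu+\mathcal D_t$. Hence (26) is bounded by $C(1+\mathcal D_t)$, where $C$ does not depend on the protocol. Its integral up to $t_*$ tends to zero with $\varepsilon$. Since $\Phi$ is Lipschitz, (24) and (25) yield

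$$\int\varphi(x)\,\Psi(f^\varepsilon(x))\,dx\longrightarrow\int\varphi\,\Phi(\rho)\,dx\,dp,\qquad\Psi(f)\equiv\int\Phi(f\mu)\,dp.$$

The functions $f^\varepsilon$ are bounded in $L^1$. By the fundamental theorem on Young measures (Ball, 1989), there are a subsequence and probability measures $\Pi_x$ on $[0,\infty)$ such that $\Psi(f^\varepsilon)$ converges weakly to $\int\Psi\,d\Pi_x$ for every continuous $\Psi$ of sublinear growth. Our $\Psi$ grows at most like a power of $\ln f$. Thus, for almost every $x$,

$$\int\Phi(\rho(x,p))\,dp=\int\Pi_x(df)\int\Phi(f\mu(p))\,dp .$$

This holds simultaneously for a countable dense family of functions $\Phi$. Choose a function $f_x(y)$ on the unit cell with distribution $\Pi_x$. Then $f_x\mu$ is a rearrangement of $\rho(x,\cdot)$, which completes the proof.

The condition can be written in terms of volumes. Setting $v=-\ln[(2\pi)^{-\nu}f]$, a velocity distribution $g$ satisfies it exactly when

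$$\left|\{p:g(p)>e^{-b}\}\right|=|B_1|\int_{v<b}[2(b-v)]^{\nu}\,\Pi(dv)\quad\text{for all }b, \tag{27}$$

where $B_1$ is the unit ball and $\Pi$ is a positive measure of mass at most one.

Two simple tests follow. First, $-\ln g$ must be distributed as the Maxwellian kinetic energy plus an independent variable, so its variance must be at least $d/2$. Second, the support of $g$ must have infinite volume. Consequently, *any outcome that confines the velocity to a bounded set has a strictly positive loss, in every trap and at every friction.*

## 7. Three demons

**The direction of motion.** The first demon measures the sign of one component of the velocity. The posterior velocity distribution is $2\mu$ on half of momentum space. This is a rearrangement of $2\mu$ on half of the cell, so there is no loss. The demon can approach the work $kT\ln2$ in any trap and at any friction, by turning each lattice cell into a Szilárd engine.

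**Fast or slow.** The second demon is Maxwell's. It finds out whether the kinetic energy of a free particle is below or above a threshold $E_0$. The slow posterior is a truncated Maxwellian. It is radially decreasing and log-concave in $E$, and its temperature is $\theta_{\rm slow}=\langle E\rangle_{\rm slow}/\nu<1$.

The rearrangement of the fast posterior fills the hole at the origin:

$$g^*_{\rm fast}\propto\exp\left[-(E^\nu+E_0^\nu)^{1/\nu}\right],\qquad\theta_{\rm fast}=\frac1\nu\left\langle(E^\nu-E_0^\nu)^{1/\nu}\right\rangle_{\rm fast}.$$

For $d\ge2$, the function $(E^\nu+E_0^\nu)^{1/\nu}$ is convex and has slope at most one. Hence $g^*_{\rm fast}$ is log-concave, $g^*_{\rm fast}/\mu$ is non-decreasing, and $\theta_{\rm fast}\ge1$. Averaging (23) over the two outcomes and restoring units,

$$\sup W_{\rm extract}=-\frac d2\,kT\left[P_{\rm slow}\ln\theta_{\rm slow}+P_{\rm fast}(\theta_{\rm fast}-1)\right],\qquad d\ge2. \tag{28}$$

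In two dimensions, $\theta_{\rm fast}=1$ and $\theta_{\rm slow}=1-E_0/(e^{E_0}-1)$. With $E_0=\ln2$ the demon acquires exactly one bit, and

$$\sup W_{\rm extract}=-\tfrac12kT\ln(1-\ln2)\approx0.591\,kT,$$

compared with the value $kT\ln2\approx0.693\,kT$ allowed by (1).

In one dimension, the fast posterior satisfies (27), because

$$\sqrt E-\sqrt{E_0}=\int_{E_0}^E\sqrt{E-v}\;\frac{\sqrt{E_0}\,dv}{\pi v\sqrt{v-E_0}}$$

and the measure in this integral has unit mass on $(E_0,\infty)$. Only the slow outcome has a loss, and

$$\sup W_{\rm extract}=kT\left[\tfrac12P_{\rm slow}(\theta_{\rm slow}-1-\ln\theta_{\rm slow})-P_{\rm fast}\ln P_{\rm fast}\right],\qquad d=1. \tag{29}$$

For every dimension and threshold, Maxwell's demon falls strictly short of (1).

**A sharp measurement.** The third demon locates the velocity of a free particle in a grid of cubes of small side $\delta$. Let $\Delta_m$ be the variation of $E$ over cube $m$. Both $S[g_m]$ and $-\ln\sup g_m$ lie between $\ln\delta^d-\Delta_m$ and $\ln\delta^d$. Equation (19) then gives $\Sigma[g_m]\ge c_d-\Delta_m$.

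On the other hand, $\theta^*$ is at most the temperature of the uniform ball of volume $\delta^d$, which is less than one. So (21) gives $S_{\rm mech}[g_m]\le\ln\delta^d+c_d$, and $\Sigma[g_m]\le c_d+\Delta_m$. The average of $\Delta_m$ is of order $\delta$, and therefore

$$\sup W_{\rm extract}=kT\left[I(X;M)-c_d+O(\delta)\right]. \tag{30}$$

The first constants are $c_1=\frac12\ln(\pi e/6)\approx0.176$, $c_2=1-\ln2\approx0.307$ and $c_3\approx0.410$. The ratio $\pi e/6$ is known in coding theory as the limiting shaping gain (Forney and Wei, 1989).

The loss comes from the flat shape of the posterior. A velocity measurement with Gaussian noise leaves a displaced cold Maxwellian, for which (22) vanishes however small the noise is.

## 8. Conclusions: which information is a resource?

Mutual information gives the work value of a measurement when the demon can choose any Hamiltonian. When it controls only the potential, the value also depends on the shape of the posterior velocity distribution. The inequalities (18) express this dependence and contain the usual second law as one case. They give the exact optimum (2) for spatially uniform states with a log-concave rearrangement. The criterion of section 6 identifies all the measurements for which nothing is lost.

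The result also affects the complete cycle of the demon. Measuring and resetting the memory together cost at least $kT\,I(X;M)$ (Sagawa and Ueda, 2009; Parrondo, 2023). Szilárd's demon can recover this cost, so its cycle can be made reversible. By (28) and (29), a demon that tells fast from slow and then acts through potentials cannot.

The analysis has limits. We have treated a single measurement and a Markovian bath with linear friction. The optimal work is approached with increasingly fine and strong pulses, although the lower bounds hold for every protocol. Outside the class of section 5, we have the bounds (18) and (20) and know exactly when the loss vanishes, but we have no closed formula for it. Finding one for a trapped particle, where positions and velocities can also be exchanged over macroscopic distances, remains open.

## References

Abreu, D., Seifert, U., 2011. Extracting work from a single heat bath through feedback. Europhys. Lett. 94, 10001.

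Almanza-Marrero, J.A., 2026. Nonequilibrium thermodynamics of feedback-control: a phase-space perspective. arXiv:2607.16186.

Ammann, H., Christensen, N., 1997. Delta kick cooling: a new method for cooling atoms. Phys. Rev. Lett. 78, 2088.

Ashida, Y., Funo, K., Murashita, Y., Ueda, M., 2014. General achievable bound of extractable work under feedback control. Phys. Rev. E 90, 052125.

Ball, J.M., 1989. A version of the fundamental theorem for Young measures. Lecture Notes in Physics 344, 207.

Esposito, M., Van den Broeck, C., 2011. Second law and Landauer principle far from equilibrium. Europhys. Lett. 95, 40004.

Forney, G.D., Wei, L.-F., 1989. Multidimensional constellations, Part I. IEEE J. Sel. Areas Commun. 7, 877.

Gardner, C.S., 1963. Bound on the energy available from a plasma. Phys. Fluids 6, 839.

Gomez-Marin, A., Schmiedl, T., Seifert, U., 2008. Optimal protocols for minimal work processes in underdamped stochastic thermodynamics. J. Chem. Phys. 129, 024114.

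Gross, L., 1975. Logarithmic Sobolev inequalities. Amer. J. Math. 97, 1061.

Horowitz, J.M., Parrondo, J.M.R., 2011. Thermodynamic reversibility in feedback processes. Europhys. Lett. 95, 10005.

Jarzynski, C., 1997. Nonequilibrium equality for free energy differences. Phys. Rev. Lett. 78, 2690.

Kazandjian, B., Pozzoli, E., Sigalotti, M., 2025. Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville equations. arXiv:2509.24960.

Kolchinsky, A., Wolpert, D.H., 2021. Work, entropy production, and thermodynamics of information under protocol constraints. Phys. Rev. X 11, 041024.

Leff, H.S., Rex, A.F. (Eds.), 1990. Maxwell's Demon: Entropy, Information, Computing. Princeton University Press.

Lieb, E.H., Loss, M., 2001. Analysis, second ed. American Mathematical Society.

Mattingly, J.C., Stuart, A.M., 2002. Geometric ergodicity of some hypo-elliptic diffusions for particle motions. Markov Process. Related Fields 8, 199.

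Odajima, H., Honma, R., Dechant, A., Vu, T.V., 2026. Fundamental limit on cooling underdamped particles. arXiv:2612.38915.

Parrondo, J.M.R., 2023. Thermodynamics of information. arXiv:2306.12447.

Sagawa, T., Ueda, M., 2008. Second law of thermodynamics with discrete quantum feedback control. Phys. Rev. Lett. 100, 080403.

Sagawa, T., Ueda, M., 2009. Minimal energy cost for thermodynamic information processing: measurement and information erasure. Phys. Rev. Lett. 102, 250602.

Sanders, J., Lucente, D., Baldovin, M., Muratore-Ginanneschi, P., 2026. Underdamped stochastic optimal transport with Landauer boundary conditions: machine learning and analytical solution. arXiv:2610.41599.

Szilárd, L., 1929. Über die Entropieverminderung in einem thermodynamischen System bei Eingriffen intelligenter Wesen. Z. Phys. 53, 840.

Talenti, G., 1976. Elliptic equations and rearrangements. Ann. Scuola Norm. Sup. Pisa Cl. Sci. 3, 697.

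Whitney, H., 1943. Differentiable even functions. Duke Math. J. 10, 159.

Wilming, H., Gallego, R., Eisert, J., 2016. Second law of thermodynamics under control restrictions. Phys. Rev. E 93, 042126.
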